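\documentclass[reqno]{amsart}

\usepackage{amsfonts,amssymb}

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\abar}{\mathbf{a}}
\newcommand{\bbar}{\mathbf{b}}
\newcommand{\Gammao}{\Gamma^o}
\newcommand{\newword}[1]{\textsl{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert_\infty}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Kakutani-von Neumann orbits]{A short proof of the uniform distribution of Kakutani-von Neumann orbits in simplexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panti constructed a piecewise-linear bijection $K$ of the $n$-dimensional simplex, modelled on the adding machine, and proved that all of its orbits are uniformly distributed. We derive this theorem from one inequality: an inverse branch of the tent map at worst halves the frequency with which a set is visited. The proof is self-contained, gives convergence uniformly in the starting point, and uses neither symbolic coding nor Walsh functions. We add short proofs that $K$ is a first return map of the adding machine and that the orbit of the origin lists the dyadic points.
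\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 11K31; 37A44}

\maketitle

\section{Introduction}

Our purpose is to give an elementary proof that every orbit of Panti's Kakutani-von Neumann map~\cite{panti11} is uniformly distributed. The classical map of that name acts on $[0,1]$ by adding $1$, with carry to the right, to the binary digits of a number. These digits record an itinerary under the doubling map. Panti uses instead the itineraries under the \newword{tent map} of~\cite{panti08}, which acts on the simplex
$\Gamma=\{(\alpha_1,\ldots,\alpha_n):0\le\alpha_n\le\cdots\le\alpha_1\le1\}$ by
$$
T(\alpha_1,\ldots,\alpha_n)=
\bigl(1-\abs{1-\alpha_1-\alpha_n},\ \alpha_1-\alpha_n,\ \ldots,\ \alpha_{n-1}-\alpha_n\bigr).
$$
In every dimension $n\ge1$ he obtains a bijection $K$ of $\Gamma$, and his main result~\cite[Theorem~4.6]{panti11} is that the forward $K$-orbit of every point is uniformly distributed for the Lebesgue measure.

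The difficulty lies in the word ``every''. The map $K$ is discontinuous, and an orbit might spend a positive fraction of its time on the walls of the subdivisions of $\Gamma$ generated by $T$. In~\cite{panti11} this is excluded by bounding the number of itineraries of a point, with the help of the M\"onkemeyer map and the Minkowski function, and by identifying the $K$-orbits with pruned orbits of the adding machine. Sums of generalized Walsh functions are then estimated over the pruned blocks. We know of no other proof in the literature.

None of these steps is needed if one looks only for lower bounds. It follows at once from the definition of $K$ that each of the $2^t$ \emph{closed} cells of the $t$th subdivision is visited with frequency at least $2^{-t}$; for this estimate the overlaps between cells are harmless. Some closed cell lies in the interior of $\Gamma$, and a one-line inequality then forces that interior to have frequency $1$. Hence the lower bound holds for the \emph{open} cells too, and these are disjoint.

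Section~\ref{prelim} constructs $K$ and Section~\ref{visits} contains the proof. The remaining two sections are complements. They recover the symbolic description of $K$~\cite[Theorem~3.5]{panti11}, which is the other principal result of that paper, and the enumerations of the dyadic and of the rational points. Panti's bound on the number of itineraries and his Walsh functions are bypassed, and we do not reprove their properties.

\subsubsection*{Sources}
The map $K$, the final orbits, and the statements about them are due to Panti, apart from the uniformity in Theorem~\ref{main}; we quote~\cite{panti11} with the numbering of its arXiv version. Lemma~\ref{mesh} is part of~\cite[Corollary~2.4]{panti08}, where it is obtained from scrambling matrices and a game on a graph. We give a shorter proof, based on the standard device of measuring the action of stochastic matrices by oscillation (cf.~\cite{hajnal58}). Lemma~\ref{half} reflects the familiar fact that the adding machine induces a copy of itself on each cylinder. Inequality~\eqref{key} adapts to visit frequencies the idea behind a known fact of fractal geometry: under the strong open set condition, a self-similar or self-affine measure gives full mass to the open set; see~\cite{graf95}, \cite[Theorem~2.2]{dhl19}. Related sequences of van der Corput type, generated by similarities, are studied in~\cite{infusinovolcic09}, \cite{basuowen15}.

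\section{Preliminaries}\label{prelim}

Let $\lambda$ be the Lebesgue measure on $\Gamma$, scaled to total mass $1$. The vertices of $\Gamma$ are $v_0=0$ and $v_1,\ldots,v_n$, where $v_j$ has $n+1-j$ coordinates $1$ followed by $j-1$ coordinates $0$. For $a=0,1$, let $\tau_a$ be the invertible affine map that acts on the vertices by
\begin{equation}\label{tau}
(v_0,v_1,\ldots,v_{n-1},v_n)\longmapsto\bigl(v_a,v_2,\ldots,v_n,(v_0+v_1)/2\bigr);
\end{equation}
for $n=1$ this reads $(v_0,v_1)\mapsto(v_a,(v_0+v_1)/2)$. These are the maps $\tau_0,\tau_1$ of~\cite[\S2]{panti11}.

The hyperplane $\alpha_1+\alpha_n=1$ passes through $v_2,\ldots,v_n$ and $(v_0+v_1)/2$, so it cuts $\Gamma$ into the simplexes $\tau_0\Gamma$ and $\tau_1\Gamma$, each of measure $1/2$. On $\tau_a\Gamma$ the map $T$ is affine and equals $\tau_a^{-1}$, as one checks on the vertices. The maps $\tau_0$ and $\tau_1$ agree on the face $F$ spanned by $v_1,\ldots,v_n$, and send it onto $\tau_0\Gamma\cap\tau_1\Gamma$. Writing $\Gammao=\Gamma\setminus F$, we thus have
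\begin{equation}\label{split}
\tau_0\Gammao=\Gamma\setminus\tau_1\Gamma,\qquad
\tau_1\Gammao=\Gamma\setminus\tau_0\Gamma.
\end{equation}

Let $U$ be the topological interior of $\Gamma$ (not to be confused with $\Gammao$). For a binary word $w=a_0\ldots a_{t-1}$ of length $\abs w=t$ we put $\tau_w=\tau_{a_0}\cdots\tau_{a_{t-1}}$, and call $\tau_w\Gamma$ a \newword{cell} of level $t$. By induction on $t$, the $2^t$ cells of level $t$ cover $\Gamma$, each has measure $2^{-t}$, and their interiors $\tau_wU$ are pairwise disjoint subsets of $U$.

\begin{lemma}\label{mesh}
The largest diameter of a cell of level $t$ tends to $0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
Represent an affine function $f:\Gamma\to\Rbb$ by the list $(f_0,\ldots,f_n)$ of its values at the vertices, and let $\osc f=\max f_j-\min f_j$. By~\eqref{tau}, the \newword{move} $f\mapsto f\tau_a$ turns the list into
$$
\bigl(f_a,f_2,\ldots,f_n,(f_0+f_1)/2\bigr).
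$$
So $f_a$ goes to the head, and $f_{1-a}$ is traded for the mean. A move cannot raise the maximum or lower the minimum.

We claim that any $n^2$ moves strictly decrease the oscillation of a nonconstant $f$. If not, we may assume that at every stage the list has minimum $0$ and maximum $1$; call these two values \newword{extreme}. The mean of $f_0$ and $f_1$ is extreme only if it equals both of them. Hence the number of extreme entries never increases, and
\begin{itemize}
\item[($*$)] if a move preserves this number, then any extreme value among $f_0,f_1$ is the head of the new list.
\end{itemize}
The number stays between $2$ and $n+1$, so it drops at most $n-1$ times, and is therefore constant along some run of $n$ consecutive moves. Each entry present at the start of the run is in one of the first two places just before some move of the run. If it is extreme, then by~($*$) its value goes to the head and stays there until the run ends. The last head is then both $0$ and $1$, a contradiction.

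Now $\osc$ is a norm on the finite-dimensional space of affine functions modulo constants. By compactness of the unit sphere there is $\theta<1$ such that $\osc(f\tau_w)\le\theta\osc f$ for all $f$ and all $w$ of length $n^2$. Thus $\osc(f\tau_w)\le\theta^k\osc f$ whenever $\abs w\ge kn^2$, and it remains to take for $f$ the coordinate functions.
\end{proof}

By the lemma, for $a=0,1$ the nested cells $\tau_a^k\Gamma$ have exactly one common point, which is fixed by $\tau_a$. For $a=0$ it is $v_0$; for $a=1$ we name it $v_{-1}$.

\begin{proposition}\label{partition}
For $k\ge0$, the sets $\tau_1^k\tau_0\Gammao$ partition $\Gamma\setminus\{v_{-1}\}$, and the sets $\tau_0^k\tau_1\Gammao$ partition $\Gamma\setminus\{v_0\}$.
\end{proposition}
\begin{proof}
By~\eqref{split}, these sets are $\tau_1^k\Gamma\setminus\tau_1^{k+1}\Gamma$ and $\tau_0^k\Gamma\setminus\tau_0^{k+1}\Gamma$, respectively.
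\end{proof}

Panti's map is defined by
$$
Kv_{-1}=v_0,\qquad
K(\tau_1^k\tau_0z)=\tau_0^k\tau_1z\quad(k\ge0,\ z\in\Gammao).
$$
By Proposition~\ref{partition} it is a Borel bijection of $\Gamma$. It preserves $\lambda$, since both $\tau_0$ and $\tau_1$ halve volumes. We shall use it through the relations
\begin{equation}\label{rules}
\tau_1q=\begin{cases}
K\tau_0q, & \text{if $q\in\Gammao$;}\\
\tau_0q, & \text{if $q\in F$;}
\end{cases}
\qquad\qquad
\tau_0Kq=K\tau_1q\quad\text{for all $q\in\Gamma$.}
\end{equation}
The first is immediate. In the second, both sides equal $\tau_0^{k+1}\tau_1z$ if $q=\tau_1^k\tau_0z$ with $z\in\Gammao$, and both equal $v_0$ if $q=v_{-1}$.

\section{Counting visits}\label{visits}

\begin{definition}
For any $A\subseteq\Gamma$ and $N\ge1$, let
$$
c_N(A)=\min_{p\in\Gamma}\,\sharp\{0\le i<N:K^ip\in A\}.
$$
The \newword{lower frequency} of $A$ is $d(A)=\liminf_{N\to\infty}c_N(A)/N$.
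\end{definition}

We have $0\le d(A)\le d(\Gamma)=1$. Moreover $d$ is superadditive, because each $c_N$ is: if $A_1,\ldots,A_r$ are pairwise disjoint subsets of $A$, then $d(A)\ge d(A_1)+\cdots+d(A_r)$.

\begin{lemma}\label{half}
For every $A\subseteq\Gamma$ and every word $w$ we have $d(\tau_wA)\ge2^{-\abs w}d(A)$.
\end{lemma}
\begin{proof}
It suffices to treat a single letter $a$. Given $p\in\Gamma$, let $q=Tp$. Then $p$ is one of the first two terms of the sequence
\begin{equation}\label{sequence}
\tau_0q,\ \tau_1q,\quad \tau_0Kq,\ \tau_1Kq,\quad \tau_0K^2q,\ \tau_1K^2q,\quad\ldots
\end{equation}
By~\eqref{rules}, the step within a pair is made by applying $K$ once or not at all, and the step from the end of a pair to the start of the next by applying $K$ once. Hence there are times $0<i_1<i_2<\cdots$ such that
$$
K^{i_j}p=\tau_aK^jq\qquad\text{and}\qquad i_j\le2j+1.
$$
At least $c_N(A)$ of the indices $j=1,\ldots,N$ satisfy $K^jq\in A$, and for them $K^{i_j}p\in\tau_aA$. Since $p$ is arbitrary, $c_M(\tau_aA)\ge c_N(A)$ for $M=2N+2$ and $M=2N+3$. Dividing by $M$ and letting $N\to\infty$, we get $d(\tau_aA)\ge d(A)/2$.
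\end{proof}

\begin{theorem}\label{main}
Every forward $K$-orbit is $\lambda$-uniformly distributed. Indeed, for every continuous $f:\Gamma\to\Rbb$ we have, uniformly in $p\in\Gamma$,
$$
\lim_{N\to\infty}\frac1N\sum_{i=0}^{N-1}f(K^ip)=\int_\Gamma f\,d\lambda.
$$
\end{theorem}
\begin{proof}
By Lemma~\ref{mesh}, a cell $\tau_u\Gamma$ that contains the barycenter of $\Gamma$ and has large enough level $s$ lies in $U$. Being the closure of $\tau_uU$, it misses the other $2^s-1$ open sets $\tau_wU$ of level $s$. Superadditivity and Lemma~\ref{half} give
\begin{equation}\label{key}
d(U)\ge d(\tau_u\Gamma)+\sum_{\abs w=s,\ w\ne u}d(\tau_wU)
\ge2^{-s}+(1-2^{-s})\,d(U).
\end{equation}
Therefore $d(U)=1$ and, by Lemma~\ref{half} again, $d(\tau_wU)\ge2^{-\abs w}$ for every word $w$.

Let $g\ge0$ be continuous on $\Gamma$, and let $m_w$ be its minimum on $\tau_w\Gamma$. For each $t$ the sets $\tau_wU$ of level $t$ are disjoint, so
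$$
\liminf_{N\to\infty}\,\inf_{p\in\Gamma}\frac1N\sum_{i=0}^{N-1}g(K^ip)
\ge\sum_{\abs w=t}m_w\,d(\tau_wU)
\ge\sum_{\abs w=t}m_w\,2^{-t}.
$$
The last sum is a lower Riemann sum for $g$, and by Lemma~\ref{mesh} it tends to $\int g\,d\lambda$ as $t\to\infty$. The two choices $g=\norm f+f$ and $g=\norm f-f$ now prove the theorem.
\end{proof}

\begin{corollary}\label{unique}
All forward $K$-orbits are dense, and $\lambda$ is the only $K$-invariant Borel probability. In other words, $K$ is minimal and uniquely ergodic.
\end{corollary}
\begin{proof}
Density holds because $\lambda$ has full support. If $\nu$ is an invariant probability, integrating the limit in Theorem~\ref{main} against $\nu$ gives $\int f\,d\nu=\int f\,d\lambda$ for every continuous $f$.
\end{proof}

\section{Final orbits}\label{coding}

We turn to the relation between $K$ and the adding machine $(\Zbb_2,+1)$. A binary sequence $\abar=a_0a_1\ldots$ is identified with the $2$-adic integer $\sum a_t2^t$.

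\begin{definition}
The \newword{final orbit} of $p\in\Gamma$ is the sequence $\iota p\in\Zbb_2$ whose $t$th digit is $1$ iff $T^tp\in\tau_1\Gamma$. We write $\Omega=\iota\Gamma$ for the set of final orbits.
\end{definition}

By Lemma~\ref{mesh}, the cells indexed by the prefixes of a sequence $\abar$ shrink to a point $\upsilon\abar$, which depends continuously on $\abar$. If $\abar=\iota p$, then $T^tp=\tau_{a_t}T^{t+1}p$ for every $t$, so all these cells contain $p$. Thus $\upsilon\iota$ is the identity, and $\iota$ is injective. From~\eqref{split} we get
\begin{equation}\label{iota}
\iota\tau_0q=2\iota q\quad(q\in\Gammao),\qquad
\iota\tau_1q=2\iota q+1\quad(q\in\Gamma),
\end{equation}
and hence $\Omega=2\iota\Gammao\cup(2\Omega+1)$. This has two consequences.
\begin{itemize}
\item[(i)] If $\bbar\notin\Omega$, then neither $2\bbar$ nor $2\bbar+1$ is in $\Omega$.
\item[(ii)] For every $q\in\Gamma$, the first of $2\iota q,\,2\iota q+1$ that lies in $\Omega$ is $\iota\tau_0q$. This is clear for $q\in\Gammao$. For $q\in F$ we have $\tau_0q=\tau_1q$, and $2\iota q\notin\Omega$ because $\iota$ is injective.
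\end{itemize}

\begin{theorem}\label{return}
For every $p\in\Gamma$, the first of $\iota p+1,\iota p+2,\ldots$ that lies in $\Omega$ is $\iota Kp$.
\end{theorem}
\begin{proof}
By~\eqref{iota} we have $\iota v_{-1}=-1$ and $\iota v_0=0$, which settles the case $p=v_{-1}$. For $p\in\tau_1^k\tau_0\Gammao$ we use induction on $k$. If $k=0$, then~\eqref{rules} and~\eqref{iota} give $\iota Kp=\iota p+1$.

If $k>0$, write $p=\tau_1q$ with $q\in\tau_1^{k-1}\tau_0\Gammao$. By induction $\iota Kq=\iota q+r$ for some $r\ge1$, and $\iota q+j\notin\Omega$ for $0<j<r$. The successors of $\iota p=2\iota q+1$ come in pairs $2(\iota q+j),\,2(\iota q+j)+1$, for $j=1,2,\ldots$. By~(i), the pairs with $j<r$ miss $\Omega$. By~(ii), the first element of $\Omega$ in the $r$th pair is $\iota\tau_0Kq$, and $\tau_0Kq=Kp$ by~\eqref{rules}.
\end{proof}

\begin{corollary}
Points $p,q$ lie on the same two-sided $K$-orbit iff $\iota p-\iota q\in\Zbb$. Moreover, $\iota$ is a metric isomorphism from $(\Gamma,\lambda,K)$ to the adding machine with its Haar measure $\mu$. In particular, the only invariant probability of $K$ has entropy~$0$.
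\end{corollary}
\begin{proof}
The first statement follows from Theorem~\ref{return} and the injectivity of $\iota$. The map $\iota$ is Borel, and the preimages of the $2^t$ cylinders of length $t$ partition $\Gamma$. Each lies in a cell of measure $2^{-t}$, so each has measure exactly $2^{-t}$, and $\iota$ carries $\lambda$ to $\mu$. The Borel set $\Omega=\{\abar:\iota\upsilon\abar=\abar\}$ has therefore full measure, and so does the invariant set $\Omega'=\bigcap_{j\in\Zbb}(\Omega+j)$. On $\Omega'$ the map $\upsilon$ inverts $\iota$, and $K\upsilon\abar=\upsilon(\abar+1)$ by Theorem~\ref{return}.
\end{proof}

\section{Dyadic and rational points}

The sequence~\eqref{sequence} also identifies the orbit of the origin~\cite[Corollary~3.7]{panti11}. The \newword{dyadic points} are those of $\Zbb[1/2]^n$.

\begin{theorem}\label{dyadic}
The points $v_0,Kv_0,K^2v_0,\ldots$ are pairwise distinct, and they are exactly the dyadic points of $\Gamma$.
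\end{theorem}
\begin{proof}
Let $O$ be the set of these points. It is dense by Corollary~\ref{unique}, hence infinite, so no repetition occurs.

The formula for $T$ shows that $L=\tau_0^{-1}$ is linear with integer coefficients, and that $\tau_1^{-1}=RL$, where the involution $R$ replaces the first coordinate $\alpha_1$ by $2-\alpha_1$. Since $\tau_0$ acts on a basis by $v_1\mapsto\cdots\mapsto v_n\mapsto v_1/2$, the map $L^n$ is multiplication by $2$, and $\tau_0=L^{n-1}/2$. Hence $\tau_0^{\pm1}$, $\tau_1^{\pm1}$ and $K$ send dyadic points to dyadic points, and all points of $O$ are dyadic.

Conversely, put $G_k=2^{-k}\Zbb^n$. For $k\ge0$, both $L$ and $R$ act on $G_k/G_{k-1}$, and $R$ acts as the identity. So every $p\in\Gamma\cap G_k$ satisfies
$$
T^np\equiv L^np=2p\equiv0\pmod{G_{k-1}}.
$$
Iterating, $T^{n(k+1)}p\in\Gamma\cap2\Zbb^n=\{v_0\}$, and thus $p=\tau_wv_0$ for some word $w$. For $q=v_0$ the sequence~\eqref{sequence} starts at $v_0$, so it stays in $O$; that is, $\tau_0O\cup\tau_1O\subseteq O$. It follows that $p\in O$.
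\end{proof}

Finally, let $\Phi$ be the $n$-dimensional Minkowski function. By~\cite[Theorems~2.1 and~3.5]{panti08}, it is a homeomorphism of $\Gamma$ that maps the rational points onto the dyadic ones. As in~\cite[Theorem~5.1]{panti11}, the results above pass by conjugation to $E=\Phi^{-1}K\Phi$: all forward $E$-orbits are dense and uniformly distributed for the measure $A\mapsto\lambda(\Phi A)$, this is the only $E$-invariant probability, and the forward $E$-orbit of $\Phi^{-1}v_0=v_0$ visits each rational point of $\Gamma$ exactly once.

\end{document}
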